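\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}

\title{Weight-insensitive Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth Fano threefold whose automorphism group has a non-trivial maximal torus. We prove that, with exactly twenty-one exceptions, it is weighted K-polystable for every weight on this torus whose weighted Futaki invariant vanishes. Among the non-toric spherical threefolds, only 2-32, 3-24 and 4-7 have this property. We also extend Delcroix's theorem on the connected center of a Levi subgroup to all smooth Fano threefolds for which this center is non-trivial.
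\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a Fano manifold with an action of a torus \(T\), and let \(\Delta\) be its anticanonical moment polytope. A smooth function \(g:\Delta\to\mathbb{R}_{>0}\) is called a weight, and a \(g\)-soliton is a Kähler metric satisfying
\[ \Ric(\omega)-\omega=i\partial\bar\partial\log g(\mu_\omega), \]
where \(\mu_\omega\) is the moment map. Such a metric exists if and only if \(X\) is \(g\)-K-polystable \cite{HL,BLXZ,Li}. The first obstruction is the \(g\)-Futaki invariant. Following Delcroix \cite{De}, we call \(X\) \emph{weight-insensitive K-polystable} with respect to \(T\), or \emph{insensitive} for short, if it is the only obstruction, whatever the weight. Otherwise we call \(X\) \emph{sensitive}.

Toric Fano manifolds are insensitive \cite{WZ,HL}. Linsheng Wang proved the same for the Mori--Mukai families 2-28 and 3-14, and for varieties of complexity one with three multiple fibers \cite{Wa}. Delcroix proved that all spherical Fano threefolds except 2-29 are insensitive with respect to the connected center of a Levi subgroup of \(\Aut(X)\), and that 2-29 and the quadric are sensitive for suitable tori \cite{De}. He singled out the case of a maximal torus as the most general one, and noted that the spherical symmetry cannot be used there.

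We settle that case, without assuming that the threefold is spherical.

\begin{thm}\label{thm:main}
Let \(X\) be a smooth Fano threefold, and let \(T\) be a maximal torus of \(\Aut(X)\). Assume that \(T\) is non-trivial. Then \(X\) is weight-insensitive K-polystable with respect to \(T\) if and only if it is none of the following:
\begin{description}
\item[\(\dim T=2\)] the threefolds 1-16, 2-29, 2-30, 2-31, 3-18, 3-19, 3-20, 3-21, 3-22, 3-23, 4-4, 4-5 and 4-8;
\item[\(\dim T=1\)] the threefold 5-1, both members of 2-26, the member with \(\dim T=1\) of each of the families 2-24, 3-5, 3-8 and 4-13, and the member of 3-10 with \(\dim T=1\) which is not K-polystable.
\end{description}
\end{thm}

For instance, the del Pezzo threefold \(V_5\), the Mukai--Umemura threefold and its \(\bbC^*\)-equivariant deformations carry a \(g\)-soliton whenever the \(g\)-Futaki invariant vanishes. On the other hand, the exceptions in families 3-5, 3-8, 4-13 and 5-1 are Kähler--Einstein. Combining Theorem~\ref{thm:main} with \cite{De} gives the answer for the smaller torus considered there.

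\begin{cor}\label{cor:center}
Let \(X\) be a smooth Fano threefold such that the connected center \(Z\) of a Levi subgroup of \(\Aut^0(X)\) is non-trivial. Then \(X\) is sensitive with respect to \(Z\) if and only if it is one of 2-29, 3-18, 3-21, 3-23, 4-4, 4-5, or one of the eight exceptions with \(\dim T=1\) above.
\end{cor}

For the trivial torus, insensitivity is ordinary K-polystability, about which we prove nothing new. We also do not classify the other one-dimensional subtori for the thirteen exceptions with \(\dim T=2\).

The proof takes place on the quotient of \(X\) by \(T\), as in \cite{IS,MW,Wa}. If \(\dim T=2\), the quotient is a line and the result follows quickly from the approach of Ilten and Süß \cite{IS}. Most of the work concerns \(\dim T=1\). The quotient is then a surface with a segment of divisor classes \(L_u\), and we must bound the expected vanishing order of every valuation on \(L_u\) by a suitable affine function of \(u\). The freedom to add a linear function was already used in \cite{De}, where there is a single valuation to consider. To treat all valuations we use the flags of Abban and Zhuang \cite{AZ}, together with elementary estimates on barycenters of polygons.

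\section{Recollections on Fano varieties with a torus action}

\subsection{Weighted K-stability}

From now on \(T\) is maximal, and valuations are divisorial. For a \(T\)-invariant valuation \(v\) and a rational interior point \(u\) of \(\Delta\), let \(\sigma_u(v)\le S_u(v)\le\tau_u(v)\) be the asymptotic minimal, mean and maximal orders of vanishing of \(\bigoplus_m H^0(X,-mK_X)_{mu}\) along \(v\). They extend to bounded continuous functions on the interior of \(\Delta\). The function \(\tau_u\) is concave. The function \(\sigma_u\) is convex, and it is piecewise affine on \(\Delta\) because the anticanonical ring is finitely generated.

We call a probability measure on the interior of \(\Delta\) \emph{balanced} if its barycenter is \(0\). Let \(\nu_g\) be the probability measure proportional to \(g\) times the Duistermaat--Heckman measure. The \(g\)-Futaki invariant vanishes exactly when \(\nu_g\) is balanced.

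\begin{thm}[\cite{HL}, {\cite[Theorem~1.1 and Remark~1.7]{Wa}}]\label{thm:criterion}
Assume that \(\nu_g\) is balanced. Then \(X\) is \(g\)-K-polystable if and only if \(A_X(v)>\int S_u(v)\,d\nu_g\) for every \(T\)-invariant valuation \(v\) which is non-trivial on \(\bbC(X)^T\).
\end{thm}

Identify \(X\) birationally with \(Y\times T\). A section of \(-mK_X\) of weight \(mu\) can be written \(f=\varphi\chi^{mu}\theta^m\), where \(\varphi\) is a rational section of \(-mK_Y\) and \(\theta\) is an invariant section of \(-K_T\). If \(v\) restricts to \(w\) on \(\bbC(Y)\), then
\begin{equation}\label{eq:order}
v(f)-mA_X(v)=w(\varphi)-mA_Y(w)+m\,v(\chi^u).
\end{equation}
Hence \(A_X(v)-S_u(v)\) depends only on \(w\), up to a linear function of \(u\).

For a function \(h\) of \(u\), we write \(h\preceq c\) if \(\int h\,d\nu\le c\) for all balanced \(\nu\). This holds as soon as \(h\) lies below a concave function, for example an affine one, whose value at \(0\) is at most \(c\). We call \(w\) \emph{good} if \(S_u(v)\preceq A_X(v)\).

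\begin{lem}\label{lem:good}
If \(X\) is insensitive, every \(w\) is good. Conversely, assume that every \(w\) is good, and that for each non-trivial \(w\) some balanced measure gives a strict inequality. Then \(X\) is insensitive. The second assumption holds if \(X\) is K-polystable.
\end{lem}

\begin{proof}
Any balanced measure is a weak limit of balanced measures \(\nu_g\): smooth it, then correct the barycenter by a small mass. This gives the first claim. For the converse, it gives a weight \(g_0\) with \(\nu_{g_0}\) balanced and strict inequality at \(w\). For any other \(g\) with \(\nu_g\) balanced, write \(g=\epsilon g_0+(g-\epsilon g_0)\) with \(\epsilon>0\) small. If \(X\) is K-polystable, take \(g_0=1\).
\end{proof}

When \(S_u(v)\) is bounded below by a continuous function on \(\Delta\), such as \(\sigma_u(v)\), we may disprove goodness with a measure that charges \(\partial\Delta\), by shrinking it slightly towards \(0\).

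\subsection{The threefolds to consider}

We call \(\dim T\) the rank of \(X\). Threefolds of rank three are toric, hence insensitive. By \cite{CPS}, those of rank two are the thirteen listed in Theorem~\ref{thm:main}, the threefolds 2-32, 3-24 and 4-7, and one member of each of 2-24 and 3-10. Those of rank one are the eight listed in Theorem~\ref{thm:main}, the families 2-28 and 3-14 treated in \cite{Wa}, the threefold 3-16, the products of \(\bbP^1\) with a del Pezzo surface of degree at most five, and members of the families
\begin{equation}\label{eq:list}
\text{1-10, 1-15, 2-20, 2-21, 2-22, 2-27, 3-9, 3-10, 3-12, 3-13, 3-15, 3-17, 4-2, 4-3, 4-6.}
\end{equation}
The products and these last threefolds are K-polystable \cite{ACC}. The explicit models used below can be found in \cite{CPS,ACC}, up to changes of coordinates.

Corollary~\ref{cor:center} follows from Theorem~\ref{thm:main}. Indeed, if \(Z\) is neither trivial nor maximal, then by \cite{CPS} \(X\) is toric or one of the spherical threefolds treated in \cite{De}.

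\section{Rank two threefolds and sensitive threefolds}

\subsection{Rank two}

Here \(Y=\bbP^1\). For \(p\in\bbP^1\), set
\[ b_p(u)=\max_D\Bigl(1-\frac{1+\ord_D(\chi^u)}{m_D}\Bigr), \]
where \(D\) runs over the invariant prime divisors such that \(\ord_D\) restricts to \(m_D\ord_p\) with \(m_D>0\). By \eqref{eq:order}, the sections of weight \(mu\) correspond to the sections of \(\mathcal{O}(2m)\) vanishing to order at least \(mb_p(u)\) at each \(p\). Up to a linear function, the value of \(A_X-S_u\) at \(\ord_p\) is thus \(1-b_p-\frac12(2-\sum_qb_q)\). The inequalities of Theorem~\ref{thm:criterion} become
\begin{equation}\label{eq:triangle}
\int b_p\,d\nu_g<\sum_{q\ne p}\int b_q\,d\nu_g\qquad\text{for all }p,
\end{equation}
which is a form of the criterion of \cite{IS}. Each \(b_p\) is convex, \(b_p(0)=\max(1-1/m_D)\), and \(\sum b_p<2\) on the interior of \(\Delta\).

The rank two members of 2-24 and 3-10 have three fibers with a double component. Three of the integrals are then at least \(\frac12\), and the sum of all of them is less than \(2\). So \eqref{eq:triangle} holds, as in \cite[Theorem~5.3]{Wa}.

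The threefold 2-32 is \(\{x_1y_1+x_2y_2+x_3y_3=0\}\subset\bbP^2\times\bbP^2\), and the quotient map is given by the pencil spanned by the three monomials. Up to linear functions, the non-zero \(b_p\) are \(\frac12|u_1|,\frac12|u_2|,\frac12|u_3|\), where \(u_1+u_2+u_3=0\). The triangle inequality, which is strict on an open set, gives \eqref{eq:triangle}. The exceptional divisors of 3-24 and 4-7 over 2-32 dominate \(\bbP^1\). They only shrink \(\Delta\), so these two threefolds are insensitive as well.

The threefolds 1-16, 2-30, 2-31, 3-19, 3-20 and 3-23 are obtained from
\[ Q^3=\{x_0^2+x_1x_2+x_3x_4=0\} \]
by blowing up invariant points and lines. On each of them, \(\{x_0=0\}\) is the only divisor with \(m_D>1\). The Dirac mass at \(0\) therefore reverses \eqref{eq:triangle}, and they are sensitive. The same applies to 3-22, the blowup of \(\bbP^1\times\bbP^2\) along the conic \(\{xz=y^2\}\) in a fiber, with the divisor \(\{y=0\}\).

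The threefold 3-21 is the blowup of \(\bbP^1\times\bbP^2\) along \(\{z=0,\ ax^2=by^2\}\), and 4-5 is its blowup along \(\{x=y=0\}\). The sections \(z^mh(a,b,x,y)\) fill the weight spaces over a segment through \(0\), which we parametrize by \([-3,3]\). On it, up to linear functions, the non-zero \(b_p\) are \(\frac12\max(1,u)\) and \(\frac12\max(1,-u)\). Their integrals against \(\frac14\delta_3+\frac34\delta_{-1}\) are \(\frac34\) and \(\frac12\), so both threefolds are sensitive.

The threefold 4-8 is the blowup of \((\bbP^1)^3\) along the diagonal of a fiber of the first projection. On the line of characters of the torus of the first factor, all \(b_p\) are linear except the one corresponding to the diagonal. Hence 4-8 is sensitive.

Finally, 2-29, 3-18, 4-4 and the rank one threefold 5-1 are obtained by blowing up the conic \(\{x_3=x_4=0\}\) of \(Q^3\), and then up to three fibers of the exceptional divisor. The sections \(x_3^{3m}\) and \(x_4^{3m}\) span weight spaces of opposite weights. The average of \(\sigma_u(\ord_{\{x_3=0\}})\) over these two weights is \(\frac32>1\). These four threefolds are sensitive.

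\subsection{The other sensitive threefolds of rank one}

The exceptions in 2-24 and 3-10 are strictly K-semistable \cite{ACC}, so they are sensitive with \(g=1\).

We realize \(V_5\subset\bbP^6\), with \(x_i\) of weight \(i-3\), by the equations
\begin{gather*}
x_0x_4-4x_1x_3+3x_2^2=x_0x_5-3x_1x_4+2x_2x_3=x_0x_6-9x_2x_4+8x_3^2=0,\\
x_1x_6-3x_2x_5+2x_3x_4=x_2x_6-4x_3x_5+3x_4^2=0.
\end{gather*}
The two members of 2-26 are its blowups along the coordinate lines with coordinates \((x_1,x_5)\) and \((x_0,x_1)\). The first is K-unstable \cite{ACC}, and its Futaki invariant vanishes because of the symmetry \(x_i\leftrightarrow x_{6-i}\). On the second, \(x_0x_2\) is an anticanonical section of weight \(-4\). The highest weight section \(x_6^2\) has weight \(6\), and by the third equation it vanishes to order at least \(4-1=3\) on the exceptional divisor. Since \(\frac25\cdot3>1\), this divisor is not good.

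Consider now the members of 3-5, 3-8 and 4-13. They are the blowups of \(\bbP^1\times\bbP^2\), \(\bbP^1\times\bbP^2\) and \((\bbP^1)^3\) along the closure of \(\{x=y^n,\ z=y^j\}\), with \((n,j)=(5,2),(4,2),(3,1)\) respectively. Here \(x\) is an affine coordinate on the first factor. Put \(q=z-y^j\) and \(r=(x-y^n)/q\). Then \((y,q,r)\) are coordinates on a chart of \(X\), of weights \((1,j,n-j)\), and \(\Delta=[-n-1,n+1]\).

For small \(k>0\), the sections of weight \(m(k-n-1)\) are all the products \(q^mh(y,q,r)\) with \(h\) of weighted degree \(mk\), because an ample bundle separates jets. Such a section vanishes to order \(2m-\deg_rh\) on \(D=\{x=\infty\}\). Thus \(S_{k-n-1}(D)=2-\frac{k}{3(n-j)}\). For the balanced measure on \(\{k-n-1,n+1\}\), the mean of \(S_u(D)\) is at least
\[ \frac{n+1}{2(n+1)-k}\Bigl(2-\frac{k}{3(n-j)}\Bigr). \]
This exceeds \(1\), since \(n+1<3(n-j)\) in the three cases.

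All the exceptions in Theorem~\ref{thm:main} are therefore sensitive. By Lemma~\ref{lem:good}, it remains to prove that all valuations are good for the products, for the threefolds in \eqref{eq:list} and for 3-16, and to check strictness for 3-16.

\section{Estimates on the quotient surface}

\subsection{The quotient}

Let \(T=\bbC^*\) and \(\Delta=[u_-,u_+]\). Assume that \(Y\) is a projective surface with quotient singularities, whose curves correspond bijectively to the invariant prime divisors \(D\) of \(X\) that are not pointwise fixed. Put \(\Lambda=\sum(1-1/m_D)D\). By \eqref{eq:order}, there is a \(\bbQ\)-divisor \(e\) such that the sections of weight \(mu\) are the sections of \(mL_u\), where
\[ L_u=-(K_Y+\Lambda)+ue. \]
From now on \(A\), \(\sigma_u\), \(S_u\) and \(\tau_u\) refer to \((Y,\Lambda)\) and \(L_u\). Again by \eqref{eq:order}, \(w\) is good if and only if \(S_u(w)\preceq A(w)\). We call a point \emph{good} if all valuations whose center contains it are good. In particular, a curve through a good point is good.

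In our examples, \(Y\) is obtained from a GIT quotient by blowups. Blowing up an orbit closure in \(X\) amounts to blowing up the origin of an orbifold chart of \(Y\), which we call the \emph{orbifold blowup}. One may equally stay on the old surface and work with a linear subseries. The class \(L_0\) will always be nef and big, and the negative curves will span the effective cone.

The negative curves are found as follows. A prime divisor of \(X\) is either nef or exceptional for an extremal contraction. An invariant nef divisor has the same class and weight as a non-negative combination of highest and lowest weight divisors of the generators of the nef cone. So each negative curve comes from a component of one of these divisors, or from an exceptional divisor.

\subsection{Barycenters}

Let \(z\) be an affine function on a convex polygon, with mean \(\bar z\). We use two classical bounds.

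\emph{The two-thirds rule.} One has \(\bar z\le\frac13\min z+\frac23\max z\).

\emph{The mirror rule.} Let \(\ell(c)\) be the width of the polygon at level \(z=c\). If \(\ell(z_0-x)\ge\ell(z_0+x)\) for all \(x\ge0\), then \(\bar z\le z_0\). In practice, the polygon lies in a strip symmetric about \(z_0\). In that strip, \(\ell\) is the positive part of a minimum of affine functions, possibly cut off above. It then suffices to check, for each \emph{increasing} function \(h\) among them, that its mirror image \(h(2z_0-z)\) bounds \(\ell\) wherever \(z\ge z_0\) and \(\ell>0\).

Let \(D_\pm\equiv L_{u_\pm}\) be divisors of sections of extreme weight, and let \(B\equiv L_0\) be their convex combination of weight zero. Then \(\sigma_u(w)\preceq w(B)\) and \(\tau_u(w)\preceq\tau_0(w)\). The two-thirds rule on an Okounkov body gives the following.

\begin{lem}\label{lem:alpha}
If \(w(B)+2w(D)\le3A(w)\) for all effective \(D\equiv L_0\), then \(w\) is good.
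\end{lem}

\subsection{Flags}

Let \(C\) be a rational curve on a model \(Y'\to Y\) which extracts at most \(C\) and some curves of log discrepancy one. Write the Zariski decomposition
\[ L_u-(A(C)+t)C=P+N,\qquad t\ge-A(C), \]
and put \(d(u,t)=P\cdot C\) and \(\gamma=-C^2\). We only consider the region where \(d>0\). Let \(\Lambda'\) be the strict transform of \(\Lambda\), with \(C\) removed. For a point \(q\) of the normalization of \(C\), let \(b_q(u,t)\) be its coefficient in \(\Diff_C(\Lambda'+N)\). By adjunction,
\begin{equation}\label{eq:adjunction}
d+\sum_qb_q=2+\gamma t+u\,(e\cdot C).
\end{equation}
The polygon of the flag \((C,p)\) is \(\{(t,s)\mid b_p\le s\le b_p+d\}\). It is a translate of an Okounkov body of \(L_u\) \cite{LM}. Denote its barycenter by \((\bar t(u),\bar s(u))\). Then \(\bar t=S_u(C)-A(C)\), so \(C\) is good if and only if \(\bar t\preceq0\).

\begin{lem}\label{lem:flag}
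Assume that \((Y',C)\) is plt at \(p\). If \(C\) is good and \(\bar s\preceq1\), then \(p\) is good. If \(p\) is a smooth point lying on another curve \(C'\), then \(S_u(C')\le\bar s(u)\).
\end{lem}

\begin{proof}
This is the argument of \cite[Theorem~3.2]{AZ}; see \cite{Fu} for the surface formulas and \cite{MW} for weights. Fix \(w\) and a finitely supported balanced measure \(\nu\). For each atom, choose a basis type divisor of \(L_u\) compatible with both \(C\) and \(w\). Write their average as \(aC+D'\), with \(C\not\subset D'\). In the limit, its order along \(w\) is \(\int S_u(w)\,d\nu\), we have \(a=A(C)+\int\bar t\,d\nu\), and the coefficient of \(p\) in \(\Diff_C(\Lambda'+D')\) is at most \(\int\bar s\,d\nu\). Inversion of adjunction gives the first claim. For the second, use a single \(u\) and \(w=\ord_{C'}\).
\end{proof}

The number \(\bar s\) is the mean of \(b_p+d/2\). By \eqref{eq:adjunction}, if \(C\) is good, then \(p\) is good as soon as
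\begin{equation}\label{eq:pointwise}
b_p-\sum_{q\ne p}b_q\le cu+c't\quad\text{for some constants \(c\) and \(c'\ge-\gamma\).}
\end{equation}
When \(\gamma\ge0\), this is automatic at points with \(b_p=0\), and we will not mention such points.

Call a curve of \(Y\) \emph{marked} if it is negative or contained in \(\Lambda\). Call a smooth point \(p\) \emph{ordinary} if there is a rational curve \(C\), smooth at \(p\), such that no other marked curve contains \(p\), and such that \(C^2<0\) or \(L_0\cdot C\le2\). Then \(b_p=0\), and \(p\) is good if \(C\) is: use \eqref{eq:pointwise} if \(C^2<0\), and \(d\le L_u\cdot C\) otherwise.

A smooth point on a negative curve and on no other marked curve is ordinary. So is a smooth point on no marked curve, as one sees by taking a fiber component of a ruling of a resolution. Every curve meets a negative curve. Hence \emph{all valuations are good once the negative curves and the non-ordinary points are good}.

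\begin{lem}\label{lem:node}
Let \(R\) be the exceptional curve over an \(A_1\) point outside \(\Lambda\), and let \(p\in R\). Assume that every other negative curve of the blowup through \(p\) has intersection number one with \(R\) and is nef on \(Y\). Then the flag \((R,p)\) satisfies \(\bar s\le\frac12\max s\).
\end{lem}

\begin{proof}
Such a curve has square at least \(-\frac12\) on the blowup. So \(b_p\) has slope at least \(2\) in \(t\) where it is positive, while \(b_p+d\) has slope at most \(2\). Since \(d\) vanishes at the left end of the polygon, the width is a non-increasing function of \(s\ge0\).
\end{proof}

\subsection{Finite symmetries}

The next lemma adapts the uniqueness of minimal destabilizing centers, due to Zhuang \cite{Zh}.

\begin{lem}\label{lem:symmetry}
Let a finite group act on \((Y,\Lambda)\), preserving each class \(L_u\). If all valuations with invariant center on the ample model of \(L_0\) are good, then all valuations are good.
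\end{lem}

\begin{proof}
Otherwise goodness fails for a balanced measure with two rational atoms. Let \(\delta_m\) be the minimum of the log canonical thresholds of the corresponding averages \(D\equiv L_0\) of \(m\)-basis type divisors. Then \(\delta_m\le1-\epsilon\) for some \(\epsilon>0\) and all large divisible \(m\). Among the valuations computing \(\delta_m\), choose \(w\) with minimal center on the ample model, and let \(w'\) be a translate of \(w\).

If \(D\) is compatible with \(w\) and \(w'\), both are lc places of \((Y,\Lambda+\delta_mD)\). On the ample model this is an lc log Fano pair, so it has a unique minimal lc center \cite{Am}. All its lc places compute \(\delta_m\). Hence \(w\) and \(w'\) have the same center, which is therefore invariant. For large \(m\), the uniform estimate \cite[Corollary~3.6]{BJ} shows that \(w\) is not good.
\end{proof}

When using this lemma, we treat nef curves \(C\) as follows. The function \(d\) is non-increasing in \(t\), so \(S_u(C)\le\frac12\tau_u(C)\), and \(C\) is good if \(\tau_0(C)\le2A(C)\). If \(Y\) has two rulings, intersecting with a fiber gives \(\tau_0(C)\le2\).

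\subsection{The Zariski decompositions}

Tables~\ref{tab:one} and~\ref{tab:two} give the non-zero functions \(b_q\) for the curves introduced in the next section. The function \(d\) is then given by \eqref{eq:adjunction}. We write \(x_+=\max(0,x)\) and \((x,y)_+=\max(0,x,y)\). The range of \(t\) is determined by \(t\ge-A(C)\), by \(d>0\), and by the last column.

Each row can be checked in the same way. The curves that meet \(C\) at the indicated points, together with their negative neighbors, force fixed components of at least the stated size. The bound on \(t\) comes from intersecting with a nef class. So the true polygons lie in the tabulated ones. They are equal because in each row \(\iint d\,dt\,du=(-K_X)^3/6\).

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llllll}
\toprule
\(X\) & \(C\) & \(\gamma\) & \(b_+\) & \(b_0\) & \\
\midrule
1-15 & \(F_3\) & \(1\) & \(\frac12+\frac12(t-1+\frac u2)_+\) & \(2t_+\) & \\
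2-20 & \(F_3\) & \(1\) & \(\frac12+\frac12(t-1+\frac u2)_+\) & \((t+\frac12,2t)_+\) & \\
2-22 & \(F_3\) & \(1\) & \(\frac12+\frac12(t-1+\frac u2)_++\frac12(3t-1-\frac u2)_+\) & \(2t_+\) & \\
1-15, 2-22 & \(F_2\) & \(\frac13\) & \(\frac23+\frac13(2t+u-2)_+\) & \(t_+\) & \\
2-20 & \(F_2\) & \(\frac13\) & \(\frac23+\frac13(\frac{2t+u+1}4,2t+u-2)_+\) & \(t_+\) & \\
2-27 & \(F\) & \(\frac13\) & \(\frac23+\frac16(t-1+u)_++\frac13(2t-2-u)_+\) & \(0\) & \(t\le1\)\\
3-12 & \(F\) & \(\frac13\) & \(\frac23+\frac16(t-1+u)_++\frac13(2t-2-u)_+\) & \(t_+\) & \\
3-15 & \(R\) & \(2\) & \((t+\frac u2)_+\) & \((t+\frac12)_+\) & \(t\le\frac12\)\\
3-17, 4-3 & \(F\) & \(1\) & \(\frac12(t+1+u)_+\) & \(t_+\) & \\
\bottomrule
\end{tabular}
\smallskip
\caption{Curves with special points \(p_+,p_-,p_0\). Here \(e\cdot C=0\) and \(b_-(u,t)=b_+(-u,t)\).}
\label{tab:one}
\end{table}

\begin{table}[ht]
\centering\footnotesize
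\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllllll}
\toprule
\(X\) & \(C\) & \(d+\sum b_i\) & \(b_1\) & \(b_2\) & \(b_3\) & \\
\midrule
1-15 & \(F'\) & \(2+\frac43t\) & \((t+\frac u4)_+\) & \((3t-\frac u4)_+\) & \(\frac23+\frac13(t-2-\frac{3u}4)_+\) & \\
2-27 & \(H_0\) & \(2+t+\frac u2\) & \((2t+u)_+\) & \((3t+u)_+\) & \(\frac{t+1}2\) & \(t\le1\)\\
3-12 & \(H_0\) & \(2+2t+\frac u2\) & \((t,3t+u)_+\) & \((3t+u)_+\) & \(\frac{t+1}2\) & \(t\le1\)\\
3-16 & \(H_0\) & \(2+t+\frac u2\) & \((2t+u)_+\) & \((t,3t+u)_+\) & \(\frac{t+1}2\) & \(t\le1\)\\
3-16 & \(H_3\) & \(2+t+\frac u2\) & \((2t+u)_+\) & \((2t+u,3t+u)_+\) & \((\frac{t+1}2,t+\frac u2)_+\) & \(t\le1\)\\
3-15 & \(J_+\) & \(2+t-\frac u2\) & \(t_+\) & \((2t-u)_+\) & \(\frac12\) & \(t\le1,\frac{1+u}2\)\\
3-15 & \(F\) & \(2+t\) & \((\frac{2t+2+u}4,t+\frac u2)_+\) & \((t-\frac u2)_+\) & \(\max(\frac12,t)\) & \(t\le1+\frac u2\)\\
\bottomrule
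\end{tabular}
\smallskip
\caption{Curves with special points \(p_1,p_2,p_3\). In the row \(H_3\), the sign of \(u\) is reversed.}
\label{tab:two}
\end{table}

\section{Insensitive threefolds of rank one}

\subsection{Products and the families 3-9 and 4-2}

For \(\bbP^1\times Y\), every weight space is \(H^0(Y,-mK_Y)\), and goodness is the K-semistability of \(Y\).

A member of 3-9 or 4-2 is a conic bundle \(\{xy=fz^2\}\) over \(Y=\bbP^2\) or \(\bbP^1\times\bbP^1\). Here \(-K_Y=rL\) with \(r=\frac32\) or \(2\), and \(C=\{f=0\}\in|2L|\) is smooth. We have \(\Delta=[-1,1]\), and the series of weight \(u\) is \((-u)_+C\) plus the complete series of \(-K_Y-|u|L\). For a balanced \(\nu\), put \(\lambda=\frac1r\int|u|\,d\nu<1\). Then
\[ A_X(v)-\int S_u(v)\,d\nu=(1-\lambda)\bigl(A_Y(w)-S(-K_Y;w)\bigr)+\lambda\bigl(A_Y(w)-\tfrac r2w(C)\bigr)\ge0. \]

\subsection{The family 1-10}

The action has four fixed points, with weights \(\pm(1,2,3)\) and \(\pm(-1,1,5)\) \cite{To}. Crossing the critical levels from either end of \(\Delta=[-6,6]\), we see that \(Y\) is a \((1,5)\)-blowup of \(\bbP(1,2,3)\) at a smooth point in two ways, with exceptional curves \(E_\pm\equiv L_{\pm6}\). It is a del Pezzo surface of degree one with singularities \(A_1,A_2,A_4\). We have \(\Lambda=0\) and \(B=\frac12(E_++E_-)\). We apply Lemma~\ref{lem:alpha} to an effective \(D\equiv-K_Y\).

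By \cite{CK}, the pair \((Y,\frac23D)\) is lc. This suffices away from \(E_\pm\). At a smooth point of \(Y\) on \(E_\pm\), an anticanonical curve \(C\) through the point is smooth, since \(C\cdot E_\pm=1\). Inversion of adjunction along \(C\) shows that \((Y,D)\) and \((Y,B)\) are lc there.

In the orbifold chart of the \(A_4\) point, the curves \(E_\pm\) are smooth and transverse. So \(w(B)\le\frac12A(w)\), and it remains to show that \((Y,\frac45D)\) is lc at this point. The anticanonical curve \(C\) through it has Kodaira type \(I_5\), so it is \(\{xy=0\}\) in the chart. By convexity we may assume that \(C\not\subset D\). The intersection number of \(C\) and \(D\) in the chart is then at most \(5\).

The coefficients of \(D\) are at most one, so a threshold below \(\frac45\) would be computed by a plt blowup. In the chart, this is a monomial valuation \(v\) with weights \((1,r)\), \(r\ge1\), in eigencoordinates for the cyclic group. Up to units and order, these are \(x+O(y^4)\) and \(y+O(x^4)\). Hence \(v(C)\ge1+\min(r,4)\). From \(v(C)v(D)\le5r\) we get
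\[ v(D)\le\max\Bigl(\frac{5r}{1+r},r\Bigr)\le\frac54(1+r), \]
as required.

\subsection{The threefold \(V_5\) and its blowups 2-20 and 2-22}

Let \(H_i\) be the curve \(\{x_i=0\}\) on the quotient of \(V_5\). We have \(H_i\equiv\frac12L_{2i-6}\) and \(L_u\cdot L_{u'}=2-\frac{uu'}{12}\). The singular points \(o_1,o_2,o_3\), of types \(A_1,A_2,A_3\), are the images of the twisted cubic \(\{x_1=x_3=x_5=0\}\), of the conic \(\{x_1=x_2=x_4=x_5=0\}\), and of the line with coordinates \((x_1,x_5)\). Let \(F_i\) be the exceptional curve of the orbifold blowup of \(o_i\).

The threefolds 2-20 and 2-22 are the blowups of the cubic and of the conic. Their quotients extract \(F_1\), with \(\Lambda=\frac12F_1\), and \(F_2\) respectively. For \(V_5\), the negative curves are \(H_0\) and \(H_6\). For 2-20 one adds \(H_1,H_5,F_1\). For 2-22 one adds \(H_1,H_5,F_2\) and \(Z=\{2x_1x_5+x_2x_4=0\}\). By the symmetry \(x_i\leftrightarrow x_{6-i}\), it suffices to treat one point in each symmetric pair.

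\subsubsection{The point \(o_3\)}

The curve \(F_3\) meets \(H_6\) and \(H_2\) at \(p_+\), and \(H_3\) at \(p_0\). In its three rows, \(d\) is an even function of \(t\) minus a non-decreasing one. So \(\bar t\le0\) by the mirror rule. At \(p_0\), the inequality \(d>0\) gives \(b_0-b_+-b_-\le t\), so \eqref{eq:pointwise} holds. At \(p_+\), we have \(b_+-b_-\le\frac12\le b_0-t\) for 2-20, and \(b_+-b_-\le|t|=b_0-t\) for 2-22. Again \eqref{eq:pointwise} holds.

For \(V_5\), we resolve the \(A_1\) point \(p_+\) by a curve \(F'\). The polygon of \((F_3,F_3\cap F')\) is that of \((F_3,p_+)\), with \(s\) replaced by \(s+\frac t2\). We claim that the mean of \(b_++\frac{d+t}2\) is at most \(1+\frac u{12}\). For \(u\ge0\), this follows from \(\bar t\le0\) and \(b_+-b_--|t|\le\frac u6\). For \(u\le0\), we have \(b_+=\frac12\). With \(h=2+\frac u2\),
\[
\int\Bigl(1+\frac u6-t-d\Bigr)d\,dt=
\begin{cases}
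(144+72u-5u^3)/432 & -2\le u\le0,\\
(4+12h(1-h)^2+h^3)/54 & -4\le u\le-2,\\
(6+u)^3/108 & -6\le u\le-4.
\end{cases}
\]
These values are non-negative, which proves the claim. Thus \(F_3\cap F'\) and \(F'\) are good.

It remains to treat \(p_1=F'\cap H_6\) and \(p_2=F'\cap H_2\). We use the model extracting only \(F'\), where \(t\le\frac12\). At \(p_1\), we have \(b_1-b_2-b_3\le\frac u3-\frac43t\). To see this, bound \(b_2\) below by \(t-\frac u{12}\), and bound \(b_3\) below by \(\frac23\) if \(b_1>0\) and by \(\frac t3-\frac u4\) otherwise. At \(p_2\), we have \(\min s=0\) for all \(u\), and \(\max s=\frac32\) for \(u=0\). Since \(\max s\) is concave in \(u\), the two-thirds rule gives \(\bar s\preceq1\).

\subsubsection{The point \(o_2\)}

The curve \(F_2\) meets \(H_5\), \(H_1\) and \(Z\) at \(p_+\), \(p_-\) and \(p_0\). We have \(t\le1\), and \(d(u,-t)\ge d(u,t)\) for \(t\ge0\), so \(F_2\) is good. At \(p_0\), we have \(b_0\le1<b_++b_-\). At \(p_+\), put \(z=3s-2\in[0,2]\). We need \(\bar z\preceq1\).

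For \(V_5\) and 2-22, the polygon is bounded on the left by \(t\ge z-2\), and for 2-22 also by \(t\ge-1\). The only right-hand bound that increases with \(z\) is \(t\le\frac{z+2-u}2\). The only possible increasing function in the width is thus \(\frac{z+4-u}2\). Its mirror image \(\frac{6-u-z}2\) bounds the width, so \(\bar z\le1\).

For 2-20, put \(m(x)=(\frac{x+1}4,x-2)_+\). The polygon is
\[ m(2t+u)\le z\le2+t-3t_+-m(2t-u). \]
We show that \(\bar z\le1+\frac u6\). For \(u\le0\), the average of the two bounds is at most \(1+\frac u6\). Indeed, if \(m(2t+u)>0\), use that \(m\) has slope at least \(\frac14\) where it is positive; otherwise use \(m(x)\ge\frac x3\). For \(0\le u\le2\), the only increasing function in the width is \(z+\frac{3-u}2\). For \(z\ge1\) its mirror image is at least \(3-\frac32z\), which bounds the width. So \(\bar z\le1\). For \(u\ge2\), apply the two-thirds rule with \(\min z=\frac12(u-3)_+\) and \(\max z\le2\).

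\subsubsection{The other points}

The curves \(H_0,H_1,H_3,H_5,H_6,Z\) pass through points already treated, so they are good.

For \(V_5\), the only remaining non-ordinary point is the second point \(q\) of \(H_0\cap H_6\). For the flag curve \(H_6\), let \(n\) be the coefficient of \(H_0\) in \(N\). Comparing weights gives \(n\le1-\frac u6\). Then \(b_q-b_{o_3}=n-\frac{3+n}4\le-\frac u8\), and \eqref{eq:pointwise} holds.

For the two blowups, \(B=\frac12(H_0+H_1+H_5+H_6)\). Any effective \(D=aH_6+D'\equiv L_0\) has \(a\le1\) and \(D'\cdot H_6=1+\frac a4\le\frac54\). At a point of \(H_6\) other than \(o_3\), the other components of \(\frac13B+\frac23D\) therefore meet \(H_6\) with multiplicity at most \(\frac16+\frac56=1\). Such a point is good by inversion of adjunction and Lemma~\ref{lem:alpha}.

For 2-20, there remains \(p=H_1\cap F_1\). The curve \(f=H_1+H_5\) is a fiber of a ruling, with \(L_u\cdot f=1\) and \(F_1\cdot f=2\). For the flag \((H_1,p)\), let \(n\) be the coefficient of \(F_1\) in \(N\). Then \(b_p=\frac12+n\) and \(d\le P\cdot f\le1-2n\). So \(\bar s\le1\).

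For 2-22, there remains \(o_1\), for which we use the flag curve \(H_3\). Put \(a=t+1\), and let \(n_i\) be the coefficient of \(H_i\) in \(N\). The curve \(H_1\) has square \(-\frac16\), and it forms a negative definite configuration with none of its neighbors, which include \(H_5\). So \(n_1n_5=0\), and if \(n_1>0\) then \(n_1=3a-4-u\). Since \(n_0\ge2a-4-u\), we get by symmetry \(n_1+n_5\le a+n_0+n_6\). Now
\[ b_{o_1}=\tfrac12(1+n_1+n_5),\qquad d\le1-\tfrac12(a+n_0+n_1+n_5+n_6), \]
so that \(b_{o_1}+d/2\le1\).

\subsection{The threefolds 2-27, 3-12 and 3-16}

Let \(x_i\) have weight \(i-\frac32\) on \(\bbP^3\). The threefold 2-27 is the blowup of the twisted cubic cut out by
\[ Q_0=x_0x_2-x_1^2,\qquad Q_1=x_0x_3-x_1x_2,\qquad Q_2=x_1x_3-x_2^2. \]
Let \(E\) be the exceptional divisor, and put \(H_i=\{x_i=0\}\). The quotient is a cubic surface with an \(A_2\) point \(o=H_1\cap H_2\), and two \(A_1\) points \(H_0\cap H_2\) and \(H_1\cap H_3\). The curves \(H_0,H_1,Q_0,Q_1\) have squares \(-\frac12,\frac16,-\frac13,0\) and \(L_u\)-degrees \(1+\frac u2,1+\frac u6,1+\frac u3,1\). The symmetry \(x_i\leftrightarrow x_{3-i}\) gives the others. The negative curves are \(H_0,H_3,Q_0,Q_2,E\).

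For 3-12, we also blow up the line \(\{x_0=x_3=0\}\), that is, the point \(H_0\cap H_3\). The new negative curves are the exceptional curve \(E'\) and \(\Sigma=\{Q_0Q_2=Q_1^2\}\). For 3-16, we first blow up \([1:0:0:0]\). This extracts a crepant curve over \(o\) and makes \(H_1\) negative. In that case \(\Delta=[-3,4]\), and there is no symmetry.

\subsubsection{The point \(o\)}

Let \(F\) be the exceptional curve of the orbifold blowup. It meets \(H_1,Q_2\) at \(p_+\) and \(H_2,Q_0\) at \(p_-\). For 2-27, use the coordinates \(a_1=3s-2\) and \(a_2=t+2-a_1\), which are the exponents of \(x_1\) and \(x_2\). The polygon of \((F,p_+)\) becomes
\[ a_1,a_2\ge0,\quad a_1+a_2\le3,\quad|a_1-a_2-u|\le3,\quad a_1+2a_2\le6+u,\quad2a_1+a_2\le6-u. \]
The flag \((F,p_-)\) gives the same polygon, with \(a_2=3s-2\). So it suffices to show that \(\bar a_1,\bar a_2\le1\), and we may assume \(u\ge0\).

For \(u\le2\), the polygon is a triangle with barycenter \((1,1)\), minus two corners of equal area. Their barycenters are \((\frac u6,3-\frac u2)\) and \((3-\frac u2,\frac u3)\), and both coordinates of the midpoint of these two points exceed \(1\). For \(u\ge2\), the polygon is the part \(a_1\ge0\) of the triangle with vertices \((u-3,0)\), \((3-\frac u2,0)\) and \((1,4-u)\). The mirror rule applies to both coordinates.

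We treat 3-16 as a subseries on the same surface. It is defined by the extra inequality \(2a_1+a_2\ge-u\), which changes nothing for \(u\ge0\). For \(u\le0\), the polygon becomes invariant under the cyclic permutation of \((a_1,a_2,3-a_1-a_2)\). Its barycenter is then \((1,1)\).

For 3-12, the curve \(\{x_0x_2^3=x_1^3x_3\}\) gives the point \(p_0\). The curve \(F\) and the point \(p_0\) are good for the same reasons as for \(F_2\) above. At \(p_+\), put \(z=3s-2\in[0,2]\). For \(u\le0\) the width is decreasing. For \(u\ge0\), its only increasing function is \(z+3-u\). For \(z\ge1\) the mirror image is at least \(6-u-2z\), which bounds the width. So \(\bar z\le1\).

\subsubsection{The curves \(H_0\) and \(H_3\)}

Resolve the \(A_1\) point on \(H_0\) by a curve \(R\). Then \(H_0\) meets \(H_3\) (or \(E'\), for 3-12) at \(p_1\), \(Q_2\) at \(p_2\), and \(R\) at \(p_3\). For 3-16 we also need the analogous row for \(H_3\). In all four rows, \(|t|\le1\).

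For 2-27 and 3-16, we have \(b_1-b_2\le(-t)_+\), hence \(b_1-b_2-b_3\le-t\). By \eqref{eq:adjunction}, \(\bar s\preceq1\) at \(p_1\), with no assumption on the flag curve. The last part of Lemma~\ref{lem:flag} shows that \(H_3\) and \(H_0\) are good. Then \(p_1\) is good, and so is \(p_2\), because \(b_2-b_1\le t_+\le b_3\).

For 3-12, we have \(|b_1-b_2|\le t_+\le b_3\), so we only need \(H_0\) to be good. We check that \(\bar t\le-\frac u4\). The range of \(t\) is \([-1,\frac{1-u}3]\) for \(u\ge0\), and \([-u-3,1]\) for \(u\le-3\). In both cases the two-thirds rule suffices. In between, with \(k=u+3\),
\[
\int\Bigl(-\frac u4-t\Bigr)d\,dt=
\begin{cases}
(96+36u-u^3)/432 & -2\le u\le0,\\
(9+27k-9k^2+5k^3)/432 & -3\le u\le-2,
\end{cases}
\]
which is positive.

At \(p_3\), the increasing functions in the width are among \(2s\), \(s+1\pm\frac u2\) and \(\frac32s+\frac u4\). In all four rows, the polygon satisfies
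\[ \max\bigl(-1,\ s-2-\tfrac u2\bigr)\le t\le\min\bigl(1,\ 2-\tfrac u2-s,\ 1-\tfrac u4-\tfrac s2\bigr). \]
So the width is bounded by \(4-2s\), \(3-s\pm\frac u2\) and \(3-\frac32s+\frac u4\). These are the mirror images about \(s=1\). Hence \(p_3\) and \(R\) are good.

\subsubsection{The other points}

The other negative curves meeting \(R\) are \(H_2\) and \(Q_1\). For \(u=0\), each of them contributes at least \(2t_+\) to \(\sum b_q\). So \(\max s\le2\) for \(u=0\) at both intersection points, and Lemma~\ref{lem:node} shows that these points are good.

The lemma does not apply to the point \(H_1\cap R\) over the second node of 3-16, because \(H_1\) is negative there. After reversing the sign of \(u\), we have \(b_p=(t+\frac u2,3t+\frac u2)_+\) and \(s\le2\). Intersecting with the nef class \(Q_1+H_0\) gives \(t\le1-\frac u2\). The upper boundary of the polygon either lies on \(s=2+2t\) or has slope at most one. The only increasing function in the width is thus \(\frac{s+2-u}2\), and its mirror image \(\frac{4-u-s}2\) bounds the width. So \(\bar s\le1\).

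The curve \(E\) is a bisection of the ruling \([Q_0Q_2:Q_1^2]\), whose fibers have \(L_u\)-degree two. It meets the fiber components \(Q_0,Q_2,\Sigma\) transversally. Take one of these as flag curve, and let \(n\) be the coefficient of \(E\) in \(N\). At a point \(p\) of \(E\) we have \(b_p=n\) and \(d\le2-2n\), so \(\bar s\le1\). The curves \(Q_0,Q_2\) are good since they pass through \(o\). For 3-12, \(E'\) is good since it contains \(p_1\). For the flag \((E',E'\cap\Sigma)\), the coefficients of \(H_0\) and \(H_3\) in \(N\) add up to at least \(\frac43(t+1)\). So \(s\le2+t-\frac43(t+1)\le1\), and both this point and \(\Sigma\) are good.

All valuations are therefore good. It remains to check strictness for 3-16. On the cubic surface,
\[ B=\tfrac47(H_0+H_1+Q_0)+\tfrac37(2H_3+Q_2). \]
This pair is klt. Indeed, it has normal crossings in the orbifold charts except at \(o\), where the blowups with weights \((1,1)\) and \((2,1)\) give orders \(\frac{11}7<2\) and \(\frac{18}7<3\). The divisors \(D_\pm\) have negative definite support on the quotient of 3-16, so \(S_u(w)\) tends to \(w(D_\pm)\) at the ends of \(\Delta\). A balanced measure supported near the ends thus gives a strict inequality for \(w\).

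\subsection{The threefold 3-15}

Let \(T\) act on \(Q^3\) with weights \((0,1,-1,1,-1)\). The quotient is \(\bbP^1\times\bbP^1\), with \(\Lambda=\frac12\Gamma\) for a smooth \((1,1)\)-curve \(\Gamma\). The threefold 3-15 is the blowup of a conic and a disjoint line. Its quotient is obtained by blowing up a point \(q_1\notin\Gamma\), and blowing up a point \(q_2\in\Gamma\) with weights \((1,2)\) so that \(\Gamma\) has order two. With exceptional curves \(E_1,E_2\), we have
\[ L_u=\bigl(\tfrac{3+u}2,\tfrac{3-u}2\bigr)-E_1-E_2. \]
The other marked curves are \(\Gamma\), the fibers \(J_\pm\) through \(q_1\), the fibers \(G_\pm\) through \(q_2\), and the \((1,1)\)-curve \(Z\) through \(q_1\) tangent to \(\Gamma\) at \(q_2\). We choose the signs so that \(L_u\cdot J_\pm=\frac{1\mp u}2\) and \(L_u\cdot G_\pm=\frac{2\mp u}2\). Since \(L_u\cdot\Gamma=2\), the points of \(\Gamma\) on no other marked curve are ordinary.

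The curve \(R\) over the \(A_1\) point meets \(G_\pm\) at \(p_\pm\) and \(E_2\) at \(p_0\). The function \(d\) is even for \(|t|\le\frac12\), so \(R\) is good. At \(p_+\), we have \(b_+-b_--b_0\le\frac u2+|t|-b_0\le\frac u2-t\), and \(p_-\) is symmetric. At \(p_0\), we have \(s\le2\). The only increasing function in the width is \(\frac{s+1}2\), and its mirror image \(\frac{3-s}2\) bounds the width. So the \(A_1\) point and \(E_2\) are good.

On the flag curve \(E_2\), we have \(t\le1\). The functions \(b\) at \(\Gamma\) and \(Z\) are \(\frac12\) and \(t_+\), and at the singular point \(b\ge\frac12\). So \eqref{eq:pointwise} holds at \(E_2\cap\Gamma\) and \(E_2\cap Z\). On the flag curve \(Z\), the functions at \(E_1\) and \(E_2\) are \(t_+\le(2t+1)_+\). So \(Z\cap E_1\) is good.

By symmetry, it remains to treat \(J_+\). It meets \(E_1,G_-,\Gamma\) at \(p_1,p_2,p_3\). The two-thirds rule gives \(\bar t\le\frac u3\), so \(J_+\) is good. At \(p_1\), we have \(\min s=0\) and \(\max s\le\frac32\), so \(\bar s\le1\). At \(p_2\), we have \(\min s=(-2-u)_+\) and \(\max s\le\min(2,\frac{3-u}2)\), so \(\bar s\le1-\frac u3\).

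Blow up \(p_3\), with exceptional curve \(F\). Its special points lie on \(J_+\), on the other fiber through \(p_3\), and on \(\Gamma\), in this order. We claim that \(\bar t\le\frac u4\). For \(u\le0\), the increasing pieces of \(d\) are \(t+\frac32\) and \(\frac t2+1-\frac u4\). Both mirror images about \(\frac u4\) are at least \(1+\frac u4-\frac t2\ge d\) on the range of \(t\). For \(0\le u\le1\), one computes \(\int t\,d\,dt=\frac{u-1}4\le0\). For \(u\ge1\), apply the two-thirds rule with \(\min t=\frac u2-2\) and \(\max t\le1\). So \(F\) is good.

The map \((t,s)\mapsto(t+s-1,t+1)\) sends the polygon of \((J_+,p_3)\) onto that of \((F,F\cap J_+)\). Hence \(\bar s\le1+\frac u3\) at the first special point of \(F\). At the other two, \eqref{eq:pointwise} holds in the forms \(b_2-b_1-b_3\le-\frac u4\) and \(b_3-b_1-b_2\le-t\).

\subsection{Threefolds with a finite symmetry}

In the remaining cases we use Lemma~\ref{lem:symmetry}. Nef curves outside \(\Lambda\) satisfy \(\tau_0\le2\), so they are good. For 2-21 this is because \(L_0\) is an ample Cartier divisor with \(L_0^2=2\), and in the other cases \(Y\) has two rulings. We must treat the invariant marked curves and the non-ordinary fixed points.

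\subsubsection{The threefold 4-6}

This is the blowup of \(\bbP^3\) along three disjoint lines. The quotient is the blowup of \(\bbP^1\times\bbP^1\) at three points of the diagonal, with \(L_u=(2+u,2-u)-E_1-E_2-E_3\). The diagonal action of \(\mathfrak{S}_3\) has no fixed point. The only invariant negative curve is the diagonal. For it, \(d=2+t-3t_+\) on an interval starting at \(-1\), so \(\bar t\le0\) by the mirror rule.

\subsubsection{The family 3-10}

The K-polystable members of rank one are the blowups of
\[ \{x_0^2+x_1y_1+x_2y_2+\lambda(x_1y_2+x_2y_1)=0\},\qquad\lambda\ne0,\pm1, \]
along the two conics \(\{x_i=y_i=0\}\). The quotient is the del Pezzo surface of degree six, with torus coordinates \(\xi=x_1/x_2\) and \(\eta=y_1/y_2\). We have \(\Lambda=\frac12\Gamma\), where \(\Gamma=\{\xi\eta+1+\lambda(\xi+\eta)=0\}\). The fiber \(f=\{\xi+\eta=0\}\) satisfies \(L_u\cdot f=1\) and \(\Gamma\cdot f=2\). So \(\tau_0(\Gamma)\le\frac12\), and \(\Gamma\) is good.

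The inversion of the torus preserves no negative curve and fixes no point on them. Its fixed points on \(\Gamma\) are \(\pm(1,-1)\), where \(f\) is transverse to \(\Gamma\). For the flag curve \(f\), we have \(b_p=\frac12\) and \(d\le1\). So these points are good.

\subsubsection{The family 2-21}

The quotient is a del Pezzo surface of degree two with singularities \(A_1+2A_2\). The negative curves are the components of \(D_\pm\), and the exceptional curves \(E,E'\) of the two contractions to \(Q^3\). The latter lie in the smooth locus and satisfy \(E+E'\sim-K_Y\). There is an involution commuting with \(T\) which exchanges the two contractions \cite{Ma}. It exchanges the two components of \(D_+\), which are disjoint and contain one \(A_2\) point each, and likewise for \(D_-\). So only \(E\cap E'\) and the \(A_1\) point remain, and they lie outside \(B\).

At a point of \(E\cap E'\), the pair \((Y,\frac34(E+E'))\) is lc. A divisor \(D\equiv-K_Y\) which does not contain both curves has multiplicity at most one there. By convexity, Lemma~\ref{lem:alpha} applies. For the curve \(R\) over the \(A_1\) point, \(-K_Y-R\) is nef of square zero, so \(\tau_0(R)=1\) and \(R\) is good. In degree two, a \((-1)\)-curve meets a \((-2)\)-curve at most once. So Lemma~\ref{lem:node} applies to all points of \(R\), with \(\max s\le2\) for \(u=0\).

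\subsubsection{The family 3-13}

After rescaling coordinates, a member of rank one is
\[ \{q(x,y)=q(y,z)=q(z,x)=0\}\subset(\bbP^2)^3,\qquad q(x,y)=x_0y_2+x_1y_1+\lambda x_2y_0. \]
The quotient is a cubic surface with three \(A_1\) points. Its negative curves are the three disjoint components of \(D_+\), those of \(D_-\), and three lines with \(E_1+E_2+E_3\sim-K_Y\). The cyclic symmetry permutes the nodes and each of these triples. So a non-ordinary fixed point lies on all the \(E_i\) and outside \(B\). Three concurrent lines have threshold \(\frac23\). A divisor \(D\equiv-K_Y\) which omits one of them has multiplicity at most one at the point. So Lemma~\ref{lem:alpha} applies again.

\subsubsection{The threefolds 3-17 and 4-3}

The threefold 3-17 is
\[ \{x_0y_0z_2-(x_0y_1+x_1y_0)z_1+x_1y_1z_0=0\}\subset\bbP^1\times\bbP^1\times\bbP^2, \]
and 4-3 is its blowup along \(\{z_0=z_2=0\}\). We use the involution \(x\leftrightarrow y\). The quotient of 3-17 is a quartic del Pezzo surface with two \(A_1\) points, which are exchanged. Its negative curves are the four curves \(\{x_i=0\}\) and \(\{y_i=0\}\) of square \(-\frac12\), the \((-1)\)-curves \(G_-=\{z_0=0\}\) and \(G_+=\{z_2=0\}\), and the two components \(E,E'\) of \(\{z_0z_2=z_1^2\}\). We have \(L_u\cdot G_\pm=1\mp u\). The non-ordinary fixed points are \(E\cap E'\) and \(G_+\cap G_-\).

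Let \(F\) be the exceptional curve over the second point. It meets \(G_\pm\) at \(p_\pm\), and \(G_0=\{x_0y_1+x_1y_0=0\}\) at \(p_0\). The quotient of 4-3 is the extraction of \(F\), and its new negative curves are \(F\) and \(G_0\).

For the flag \((E,E\cap E')\), we have \(b_p=t_+\). The two curves of square \(-\frac12\) meeting \(E\) contribute at least \((2t+u)_++(2t-u)_+\ge4t_+\) to \(\sum b_q\). Hence \(t\le\frac12\), the curve \(E\) is good by Lemma~\ref{lem:alpha}, and \eqref{eq:pointwise} holds.

On \(F\), we have \(t\le1\), and \(d=1-t_+-\frac12(|u|-1-t)_+\) for \(|t|\le1\). So \(\bar t\le0\) by the mirror rule. At \(p_0\), we have \(b_0\le b_++b_-\). By symmetry, it remains to show that \(\bar s\le1+\frac u3\) at \(p_+\).

We always have \(\max s\le\frac{3+u}2\). So the two-thirds rule suffices when \(\min s=0\), that is, for \(u\le1\) on 3-17 and for \(u\le0\) on 4-3. For \(u\ge1\) on 3-17, and for \(u\ge2\) on 4-3, the polygon is obtained from the triangle
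\[ \tfrac12(t+1+u)\le s\le\min(2+t,2) \]
by removing a part where \(s\ge1+\frac u2\). The mean of \(s\) on this triangle is \(1+\frac u3\), so the bound holds. In the remaining range for 4-3, the integral of \(1+\frac u3-s\) over the polygon is \((6-6u+u^3)/24\) for \(0\le u\le1\), and \((2-u)^3/24\) for \(1\le u\le2\). Both are non-negative.

All points of \(F\) are thus good, and so are \(G_0\) and \(G_\pm\). For 4-3, the ample model contracts \(G_\pm\), so Lemma~\ref{lem:symmetry} also requires the non-fixed points of these two curves. Such a point has the same function \(b\) as its image under the involution, so \eqref{eq:pointwise} holds.

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
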